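\documentclass[11pt]{amsart}
\usepackage[a4paper,hmargin=3.3cm,vmargin=3.5cm]{geometry}
\usepackage{amsmath,amssymb}
\usepackage{times}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\newcommand\C{\mathbb{C}}
\newcommand\R{\mathbb{R}}
\newcommand\Aut{\mathrm{Aut}}
\newcommand\Id{\mathrm{Id}}
\newcommand\ggot{\mathfrak{g}}

\begin{document}

\begin{center}
{\bf\LARGE Complete dense embeddings in $\C^n$ by shears}
\end{center}
\begin{center}
Claude\\
Autonomous unpublished manuscript
\end{center}

\vspace*{0.6cm}

\begin{quote}
{\small
\noindent{\bf Abstract}\hspace*{0.1cm}
We give a short proof of the theorem of Alarc\'on and Forstneri\v c that a closed complex submanifold of $\C^n$, $n>1$, of positive dimension admits a complete injective holomorphic immersion into $\C^n$ passing through any prescribed countable set. The tools are polynomial shears and entire functions vanishing on the submanifold. No labyrinths, polynomial convexity, or appeal to the Anders\'en--Lempert theorem are needed. For a line in $\C^2$, each step of the construction is one explicit shear.

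\vspace*{0.2cm}
\noindent{\bf Keywords}\hspace*{0.1cm} complete complex submanifold, dense embedding, shear

\vspace*{0.1cm}
\noindent{\bf MSC (2020):}\hspace*{0.1cm} 32H02; 32M17}
\end{quote}

\section{Introduction}\label{sec:intro}

A path $\gamma\colon[0,1)\to X$ in a manifold is {\em divergent} if it eventually leaves each compact set, and an immersion $f\colon X\to\R^n$ is {\em complete} if $f\circ\gamma$ has infinite length for all such paths. Following \cite{AF}, we use the word {\em embedding} for any injective immersion, proper or not.

Proper immersions are complete. For embedded minimal surfaces of finite topology in $\R^3$ the converse is a theorem of Colding and Minicozzi \cite{CM}. Alarc\'on and Forstneri\v c showed that complete embedded complex submanifolds of $\C^n$ can instead be everywhere dense. In this note we give a short and elementary proof of their result.

\begin{theorem}[{\cite[Theorem 1.1]{AF}}]\label{th:main}
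Let $n>1$, let $X$ be a noncompact closed complex submanifold of $\C^n$, and let $A\subset\C^n$ be countable. Then there is a complete holomorphic embedding $f\colon X\to\C^n$ with $A\subset f(X)$. In particular, there is one with dense image.
\end{theorem}

Noncompactness is tacit in \cite{AF}. It is automatic if $\dim X>0$, and it only excludes finite sets $X$, for which the statement is false. The basic example is a straight line.

\begin{corollary}[{\cite[Corollary 1.2]{AF}}]\label{cor:line}
Some complete holomorphic embedding $\C\to\C^2$ has dense image.
\end{corollary}

Each step of the induction in \cite{AF} uses two automorphisms of $\C^n$. One makes paths long by pushing the submanifold off a polynomially convex labyrinth, by the method of Alarc\'on, Globevnik, and L\'opez \cite{AGL}. The other catches the next point of $A$. Both come from the Anders\'en--Lempert theorem \cite{AL} in the form given by Forstneri\v c and Rosay \cite{FR}.

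Our proof rests on two observations. The first is that the labyrinth step can be omitted. Every embedding in the sequence is proper, so it is large on the boundary of a large compact subset of $X$. If later changes are small on that subset, the limit is also large on its boundary, and completeness follows with no estimate of intrinsic distances. The second is that the automorphism which catches a point $a\notin X$ can be built by hand. An entire function vanishing on $X$ but not at $a$ gives an explicit vector field on all of $\C^n$ which moves $a$ and leaves $X$ at rest. Following this field by small shears takes $a$ far away, where one more shear brings a point of $X$ onto it. Apart from elementary analysis, the only result we quote is Cartan's theorem that such a function exists.

Several of the ideas involved are due to others. The one-point Lemma \ref{lem:hit} is a special case of a known consequence of Anders\'en--Lempert theory (see \cite{Varolin}), and catching points one at a time is how Forstneri\v c, Globevnik, and Rosay \cite{FGR} passed proper embeddings through discrete sets. Completeness is deduced from large boundary values ({\em almost properness}) by Alarc\'on and Forstneri\v c \cite{AF2} for dense bordered Riemann surfaces in $\C^2$, and the same criterion appears in the work of Alarc\'on and L\'opez \cite{ALo} on generic minimal surfaces. Interpolation by shears goes back to Rosay and Rudin \cite{RR}. Splitting a polynomial vector field into shear fields and composing their flows is the idea of Anders\'en \cite{Andersen} that underlies \cite{AL,FR}; see \cite{Forstneric} for Hamiltonian fields. The one instance of it that we need is proved in full in Lemma \ref{lem:move}.

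Once the labyrinths are gone, the induction makes no use of Euclidean geometry. As a by-product, it applies to Stein manifolds with Varolin's {\em density property}, those on which the $\C$-complete holomorphic vector fields generate a dense Lie subalgebra of the algebra of all holomorphic vector fields.

\begin{theorem}\label{th:density}
Let $Y$ be a connected Stein manifold with the density property, $\dim Y>1$, and let $\ggot$ be a complete Riemannian metric on $Y$. For every noncompact closed complex submanifold $X\subset Y$ and every countable set $A\subset Y$ there is a $\ggot$-complete holomorphic embedding $f\colon X\to Y$ with $A\subset f(X)$.
\end{theorem}

This confirms part (b) of \cite[Conjecture 1.3]{AF}. Part (a) follows, since $\C$ embeds properly in $Y$ when $\dim Y\ge3$ (see \cite{AFRW}). Unlike Theorem \ref{th:main}, Theorem \ref{th:density} relies on a quoted result of Anders\'en--Lempert theory. We do not treat the separate theorem of \cite{AF} on embeddings into the ball, where completeness cannot come from unboundedness.

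\subsection*{Notation}
We denote by $|\cdot|$ and $\langle\cdot,\cdot\rangle$ the Euclidean norm and the Hermitian product on $\C^n$, and put $\|g\|_K=\sup_K|g|$. The interior and the boundary $\partial K$ of a set $K\subset X$ are taken in $X$. A {\em shear} is a map
\[
	z\longmapsto z+Q(\lambda(z))\,v,\qquad z\in\C^n,
\]
where $Q$ is a polynomial in one variable, $\lambda$ is a $\C$-linear form, and $\lambda(v)=0$. It preserves $\lambda$, so replacing $Q$ by $-Q$ gives its inverse. Thus shears belong to the group $\Aut(\C^n)$ of holomorphic automorphisms.

\section{Proof of Theorem \ref{th:main}}\label{sec:proof}

Let $a_1,a_2,\ldots$ be a sequence in $\C^n$ containing all points of $A$. Starting from $K_0=\varnothing$, $\epsilon_0=1$, and $\Theta_0=\Id$, we choose for $i=1,2,\ldots$, in this order:
\begin{itemize}
\item[(a)] a compact set $K_i\subset X$ whose interior contains $K_{i-1}$, the points $b_1,\ldots,b_{i-1}$, and every $x\in X$ with $|x|\le i$ or $|\Theta_{i-1}(x)|\le i$;
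\vspace{1mm}
\item[(b)] a number $0<\epsilon_i<\epsilon_{i-1}/2$ such that each holomorphic map $g\colon X\to\C^n$ with $\|g-\Theta_{i-1}\|_{K_i}<2\epsilon_i$ is an injective immersion on $K_{i-1}$;
\vspace{1mm}
\item[(c)] an automorphism $\Theta_i\in\Aut(\C^n)$ and a point $b_i\in X$ such that
\[
	\|\Theta_i-\Theta_{i-1}\|_{K_i}<\epsilon_i
	\quad\text{and}\quad \Theta_i(b_j)=a_j\ \text{ for } j=1,\ldots,i.
\]
\end{itemize}

We first check that these choices prove the theorem. The sets $K_i$ exhaust $X$, so the maps $\Theta_i|_X$ converge locally uniformly to a holomorphic map $f\colon X\to\C^n$. It satisfies $f(b_j)=a_j$ for all $j$, and
\[
	\|f-\Theta_{i-1}\|_{K_i}\le\sum_{k\ge i}\epsilon_k<2\epsilon_i<1\qquad(i\ge1).
\]
By (b), $f$ is an injective immersion on every $K_{i-1}$, hence on $X$. By (a) we have $|\Theta_{i-1}|>i$ on $\partial K_i$, and therefore
\[
	|f|>i-1\quad\text{on }\partial K_i.
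\]
A divergent path in $X$ meets $\partial K_i$ for all large $i$. Its image under $f$ is thus unbounded, and so has infinite length. Hence $f$ is complete.

It remains to make the choices. Choice (a) is possible because $X$ is closed and $\Theta_{i-1}$ is a homeomorphism of $\C^n$. For (b), the Cauchy estimates turn uniform closeness on $K_i$ into $\mathcal C^1$ closeness near $K_{i-1}$, and being an injective immersion on a compact set is stable under such perturbations. For (c) we use the following lemma, proved in the next section.

\begin{lemma}\label{lem:hit}
Let $X$ be as in Theorem \ref{th:main}, let $K\subset X$ be compact, let $F\subset K$ be finite, and let $a\in\C^n$. Then the identity can be approximated uniformly on $K$ by automorphisms $\Phi\in\Aut(\C^n)$ which fix each point of $F$ and satisfy $a\in\Phi(X)$.
\end{lemma}

Apply the lemma with $K=K_i$, $F=\{b_1,\ldots,b_{i-1}\}$, and $a=\Theta_{i-1}^{-1}(a_i)$. If $\Phi$ is close enough to the identity on $K_i$, then $\Theta_i=\Theta_{i-1}\circ\Phi$ and $b_i=\Phi^{-1}(a)$ satisfy (c). This closes the induction. \qed

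\section{Proof of Lemma \ref{lem:hit}}\label{sec:lemma}

We first move a point along a segment while almost fixing a piece of a hypersurface. No exact interpolation is required here.

\begin{lemma}\label{lem:move}
Let $n>1$, let $c\in\C^n\setminus\{0\}$, and let $h$ be an entire function on $\C^n$ with no zeros on the segment $[0,c]$. For every compact set $E\subset h^{-1}(0)$ and every $0<\delta<1$ there is $\Psi\in\Aut(\C^n)$ with
\[
	\|\Psi-\Id\|_E\le\delta\quad\text{and}\quad|\Psi(0)-c|\le\delta.
\]
\end{lemma}

\begin{proof}
Changing coordinates linearly and multiplying $h$ by a constant, we may assume that $c=(1,0,\ldots,0)$ and $|h|\ge1$ on $[0,c]$. For an entire function $H$ put
\[
	V_H=\Big(\frac{\partial H}{\partial z_2},\,-\frac{\partial H}{\partial z_1},\,0,\ldots,0\Big),
\]
and let $V=V_{z_2h^2}$. Then
\begin{equation}\label{eq:V}
	V=0\ \text{ on }E,\qquad V=h^2c\ \text{ on }[0,c].
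\end{equation}
Let $B$ be a closed ball containing all points within distance $1$ of $E\cup[0,c]$, let $L$ be a Lipschitz constant of $V$ on $B$, and put $\eta=\delta e^{-L}$.

Take a Taylor polynomial $P$ of $z_2h^2$ at $0$ with $\|V_P-V\|_B<\eta$. Since $P(0)=0$, the polarization identity
\[
	2^d\,d!\;w_1\cdots w_d=\sum_{\sigma\in\{\pm1\}^d}\sigma_1\cdots\sigma_d\,(\sigma_1w_1+\cdots+\sigma_dw_d)^d,
\]
applied to each monomial, writes $P$ as a sum of powers $\mu^d$ of linear forms, with $d\ge1$. We have $V_{\mu^d}=d\,\mu^{d-1}V_\mu$, and $V_\mu$ is a constant vector with $\mu(V_\mu)=0$. Hence $V_P=W_1+\cdots+W_r$, where each $\Id+tW_j$ $(t\in\C)$ is a shear. The automorphisms
\[
	S_t=(\Id+tW_r)\circ\cdots\circ(\Id+tW_1)
\]
satisfy $S_t=\Id+tV_P+O(|t|^2)$ uniformly on $B$ as $t\to0$. We can therefore fix a positive integer $N$ such that
\begin{equation}\label{eq:St}
	\|S_t-\Id-tV\|_B\le\eta|t|\qquad\text{whenever }|t|\le1/N.
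\end{equation}

Now define
\[
	t_k=\frac{1}{N\,h(kc/N)^2}\quad(0\le k<N),\qquad
	\Psi=S_{t_{N-1}}\circ\cdots\circ S_{t_0},
\]
and note that $|t_k|\le1/N$. By \eqref{eq:V}, the recursion
\[
	x_{k+1}=x_k+t_kV(x_k)\qquad(0\le k<N)
\]
is solved by the sequence $x_k=kc/N$, and also by every constant sequence in $E$. Take any of these solutions, and put $y_0=x_0$ and $y_{k+1}=S_{t_k}(y_k)$. As long as $|y_k-x_k|\le\delta$, both points lie in $B$, and \eqref{eq:St} gives
\[
	|y_{k+1}-x_{k+1}|\le\Big(1+\frac LN\Big)|y_k-x_k|+\frac{\eta}{N}.
\]
By induction,
\[
	|y_k-x_k|\le\frac{k\eta}{N}\Big(1+\frac LN\Big)^k\le\eta e^L=\delta\qquad(0\le k\le N).
\]
Since $y_N=\Psi(x_0)$, the case $k=N$ yields both required inequalities.
\end{proof}

\begin{proof}[Proof of Lemma \ref{lem:hit}]
If $a\in X$, take $\Phi=\Id$. Otherwise translate so that $a=0\notin X$. By Cartan's theorem, a closed complex submanifold of a Stein manifold is the common zero set of the global holomorphic functions vanishing on it (see \cite[Chapter VII]{Hormander}). So there is an entire function $h$ with $h|_X=0$ and $h(0)\ne0$.

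Since $X$ is unbounded, we can pick $b\in X$ with $|b|>2|x|$ for all $x\in K$. Pick $c$ orthogonal to $b$ with $|c|=|b|$. The function $\zeta\mapsto h(\zeta c)$ is nonzero at $0$, so it has finitely many zeros in the closed unit disc. After multiplying $c$ by a number of modulus one, $h$ therefore has no zeros on $[0,c]$. The linear form $\lambda_0(z)=\langle z,b+c\rangle/|b|^2$ satisfies
\[
	\lambda_0(b)=\lambda_0(c)=1,\qquad\|\lambda_0\|_K<1.
\]
Let $\Psi$ be given by Lemma \ref{lem:move} with $E=K\cup\{b\}$. The points $p=\Psi(b)$ and $q=\Psi(a)$ are within $\delta$ of the linearly independent vectors $b$ and $c$. Hence, if $\delta$ is small enough, a linear form $\lambda$ close to $\lambda_0$ satisfies
\begin{equation}\label{eq:lambda}
	\lambda(p)=\lambda(q)=1,\qquad\|\lambda\|_{\Psi(K)}<1.
\end{equation}

Fix such $\Psi$ and $\lambda$. Choose a polynomial $Q$ with $Q(1)=1$ which vanishes on the finite set $\lambda(\Psi(F))$. By \eqref{eq:lambda}, the maps
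\begin{equation}\label{eq:T}
	T_m(z)=z+\lambda(z)^m\,Q(\lambda(z))\,(q-p),\qquad m=1,2,\ldots,
\end{equation}
are shears which send $p$ to $q$, fix each point of $\Psi(F)$, and tend to the identity uniformly on $\Psi(K)$ as $m\to\infty$. The automorphisms $\Phi_m=\Psi^{-1}\circ T_m\circ\Psi$ thus send $b\in X$ to $a$, fix each point of $F$, and tend to the identity uniformly on $K$.
\end{proof}

The proof of Theorem \ref{th:main} is now complete.

\begin{remark}
For Corollary \ref{cor:line} one needs neither Lemma \ref{lem:move} nor Cartan's theorem. Let $X=\C\times\{0\}$ and $a=(\alpha,\beta)$ with $\beta\ne0$. For large $\xi>0$, condition \eqref{eq:lambda} holds with
\[
	\Psi=\Id,\qquad p=b=(\xi,0),\qquad q=a,\qquad
	\lambda(z)=\frac{z_1}{\xi}+\Big(1-\frac{\alpha}{\xi}\Big)\frac{z_2}{\beta}.
\]
Each step of the induction in Section \ref{sec:proof} is then a single shear \eqref{eq:T}.
\end{remark}

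\section{Proof of Theorem \ref{th:density}}\label{sec:density}

We use the following result of Varolin \cite{Varolin} (see also \cite[Proposition 2.1]{KK}). Let $Y$ be as in the theorem, let $K\subset Y$ be compact, let $F\subset K$ be finite, and let $a,b\in Y$ lie outside the holomorphically convex hull $\widehat K$. Then the identity can be approximated uniformly on $K$ by holomorphic automorphisms of $Y$ which fix each point of $F$ and send $b$ to $a$.

If $K\subset X$, then $\widehat K$ is compact and, by Cartan's theorem, contained in $X$. Varolin's result thus applies to any $a\notin X$ and any $b$ in the nonempty set $X\setminus\widehat K$. Hence Lemma \ref{lem:hit} holds with $Y$ in place of $\C^n$.

Let $\rho$ be the distance function of $\ggot$, and fix $o\in Y$. By the Hopf--Rinow theorem, $\rho$ is complete and its closed balls are compact. The argument of Section \ref{sec:proof} now applies as written, with $|z-w|$ replaced by $\rho(z,w)$ and $|z|$ by $\rho(z,o)$. \qed

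\end{document}
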